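\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\al}{\alpha}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title{Difference Macdonald--Mehta identity at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

We extend Cherednik's difference Macdonald--Mehta identity from the Gaussian to the theta functions of an arbitrary level $\ell$. The constant terms of the Macdonald measure against these functions form a square matrix, and we prove that its determinant is an infinite product. This holds for all reduced root systems, for the untwisted and the twisted affinization, and for independent parameters of short and long roots. We also calculate the corresponding determinant of Jackson integrals and, in the untwisted case, the elementary divisors of the matrix.

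The classical Mehta integral for root systems was conjectured by Macdonald [M2] and evaluated by Opdam [O]. In Cherednik's difference version [C], the Gaussian is the theta function of level one for the twisted affinization. This identity was later reproved in type $A$ [EK] and carried over to non-reduced systems [St] and to Baker--Akhiezer functions [CE]. An elliptic version is studied in [Sh].

Much less is known at higher levels. Cherednik and Ma [CM] identified the coinvariants of level $\ell$ of the double affine Hecke algebra with the Looijenga space of theta functions. Viswanath [V1] observed that the constant terms in question give the $t$-analogs of the Kac--Moody string functions. These were evaluated at level one for the simply-laced and the twisted algebras [V1, SV1]. For $A_1^{(1)}$ there are explicit formulas at levels $2$ and $4$ [V2], and a relation to indefinite theta series in general [SV2]. At $t=1$ the determinant of the string functions was found by Kac and Peterson [KP, Proposition 4.18].

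Our formula contains both the identity of Cherednik and the untwisted determinant of Kac and Peterson. Each dominant weight of level $\ell$ contributes the Macdonald--Mehta product of its stabilizer in the affine Weyl group. In the twisted case with unequal parameters there is one more factor, which we give explicitly.

The closest results with a free parameter $t$ are the determinants of $q$-hypergeometric and elliptic integrals of Tarasov and Varchenko [TV] for $GL_n$, and of Aomoto, Ito and Noumi [AI, IN] for $BC_n$. They have more parameters than ours, and some classical cases of our formula may be their degenerations; we have not checked this. We know of no earlier formula of this kind at arbitrary level for the exceptional systems, nor of a uniform one.

For $t=q^k$ with integral $k$ the determinant is a polynomial in $q$. We show that it vanishes only at roots of unity. At such a point a Poisson summation diagonalizes the matrix, and each diagonal entry is governed by a root subsystem and does not depend on the level. Thus the identity from [C], which we use and do not reprove, determines all the multiplicities. Looking at the cusps is in the spirit of [KP], although no modular property is used here.

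We do not evaluate the individual matrix entries, and non-reduced systems are not considered. The determinant is found for all $q$, but the elementary divisors with respect to $t$ only for transcendental $q$.

\section{Main results}

Let $R\subset V=\R^n$ be an irreducible reduced root system with the Weyl group $W$, positive roots $R_+$ and simple roots $\al_1,\dots,\al_n$. The root and weight lattices are $Q\subset P$, those of $R^\vee$ are $Q^\vee\subset P^\vee$, and $p\in\{1,2,3\}$ is the ratio of the squared lengths of long and short roots. There are two settings, which coincide for $p=1$:
\begin{itemize}
\item[(u)] \emph{untwisted}: $(\al,\al)=2$ for long $\al$, and $\nu_\al=1$ for all $\al$;
\item[(t)] \emph{twisted}: $(\al,\al)=2$ for short $\al$, and $\nu_\al=(\al,\al)/2$.
\end{itemize}
Let $L=\sum_\al\Z\nu_\al\al^\vee$, which is $Q^\vee$ in (u) and $Q$ in (t). It is an even lattice contained in $Q\cap Q^\vee$. Let $\vartheta$ be the dominant root with $(\vartheta,\vartheta)=2$. The setting of [C] is (t); our $R$ and $P$ are $R^\vee$ and $B$ there.

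The parameters are $q$ and $t_\al\in\{t_{\rm sh},t_{\rm lg}\}$, according to the length of $\al$. We put $q_\al=q^{\nu_\al}$, and $t=q^k$ means that $t_\al=q_\al^{k_\al}$ for positive integers $k_{\rm sh},k_{\rm lg}$. The monomials are $x^b$ $(b\in P)$, the constant term is $\langle\ \rangle$, and $(z;q)_\infty=\prod_{j\ge0}(1-q^jz)$. Set
\begin{equation}
\mu=\prod_{\al\in R_+}\frac{(x^\al;q_\al)_\infty\,(q_\al x^{-\al};q_\al)_\infty}{(t_\al x^\al;q_\al)_\infty\,(q_\al t_\al x^{-\al};q_\al)_\infty},\qquad
\Delta=\prod_{\al\in R}\frac{(x^\al;q_\al)_\infty}{(t_\al x^\al;q_\al)_\infty}.
\end{equation}

Fix an integer $\ell\ge1$, the \emph{level}. For $c$ in
$P_\ell=\{c\in P \text{ dominant},\ (c,\vartheta)\le\ell\}$ we introduce
\begin{equation}
\theta_c=\sum_{b\in Wc+\ell L}q^{((b,b)-(c,c))/2\ell}\,x^{-b},\qquad
R_c=\{\al\in R,\ (\al,c)\in\ell\nu_\al\Z\}.
\end{equation}
The $\theta_c$ form a basis of the $W$-invariant theta functions of level $\ell$. Our object is the matrix
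\begin{equation}
M=(M_{bc})_{b,c\in P_\ell},\qquad M_{bc}=\langle x^b\,\theta_c\,\mu\rangle .
\end{equation}
Its entries belong to $\Z[[q,t]]$ and converge for $|q|,|t_\al|<1$.

Let $\Phi\subset R$ be a root subsystem, possibly reducible or empty, with simple roots $\beta_i$. For $\al=\sum n_i\beta_i\in\Phi_+$ put $t^{\hgt\al}=\prod t_{\beta_i}^{n_i}$, and set
\begin{equation}\label{prod}
\mm(\Phi)=\prod_{\al\in\Phi_+}\frac{(q_\al t^{\hgt\al};q_\al)_\infty}{(q_\al t_\al t^{\hgt\al};q_\al)_\infty},\qquad
W_\Phi(t)=\prod_{\al\in\Phi_+}\frac{1-t_\al t^{\hgt\al}}{1-t^{\hgt\al}}.
\end{equation}
The second product is the Poincar\'e polynomial of $W(\Phi)$ with unequal parameters [M1]. In (u) with $t_{\rm sh}=t_{\rm lg}=t$,
\begin{equation}\label{degrees}
\mm(\Phi)=\prod_{i=1}^n\frac{(qt;q)_\infty}{(qt^{d_i};q)_\infty},
\end{equation}
where $d_1,\dots,d_n$ are the degrees of $W(\Phi)$ acting in the whole of $V$ (some may equal $1$). Cherednik's identity [C, Theorem 5.3] states that
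\begin{equation}\label{cher}
\langle\theta_0\,\mu\rangle=\mm(R)\quad\text{in the setting (t) for }\ell=1 .
\end{equation}

\begin{theorem}[Macdonald--Mehta determinant]\label{main}
For all $R$ and $\ell\ge1$,
\begin{equation}\label{maineq}
\det\big(\langle x^b\,\theta_c\,\mu\rangle\big)_{b,c\in P_\ell}\ =\ \mathcal C\prod_{c\in P_\ell}\mm(R_c).
\end{equation}
Here $\mathcal C=1$, unless the setting is {\rm(t)}, $p>1$, and $\ell=pm$ for an integer $m$. In that case put $u=t_{\rm sh}^p$, $v=t_{\rm lg}$ and $\omega(z)=\prod_{j\ge1,\,p\nmid j}(1-q^jz)^{-1}$. Then
\begin{align*}
C_n:\quad&\mathcal C=\prod_{i=1}^{n-1}\Big(\frac{\omega(u^{i-1}v)}{\omega(u^i)}\Big)^{\binom{m+n-i-1}{m}},\\
B_n:\quad&\mathcal C=\prod_{i=1}^{n-1}\Big(\frac{\omega(v^i)}{\omega(uv^{i-1})}\Big)^{\binom{m+n-i-1}{m}},\\
G_2:\quad&\mathcal C=\frac{\omega(v)}{\omega(u)},\\
F_4:\quad&\mathcal C=\Big(\frac{\omega(v)}{\omega(u)}\Big)^{m'+m''}\Big(\frac{\omega(v^2)}{\omega(u^2)}\Big)^{m'}\,\frac{\omega(uv^3)}{\omega(u^3v)},
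\end{align*}
where $m'=1+\lfloor m/2\rfloor$ and $m''=\lfloor(m+1)^2/4\rfloor$. In particular $\mathcal C=1$ whenever $k_{\rm sh}=k_{\rm lg}$.
\end{theorem}

For $E_8$ and $\ell=2$ the determinant is $\mm(E_8)\,\mm(E_7)\,\mm(A_1)\,\mm(D_8)$. For the untwisted $G_2$ and $\ell=1$ it is $\mm(G_2)\,\mm(A_2)$, where $A_2$ is long. For $A_1$, $\ell=2$, $t=q$, one finds directly
\[
M=\begin{pmatrix}1+q&0&-1-q\\0&1-q&0\\-q-q^2&0&1+q\end{pmatrix},\qquad \det M=(1-q^2)^2=\mm(A_1)^2 .
\]

The symmetric form of the theorem extends Theorem 1.1 of [C].

\begin{corollary}\label{sym}
Let $m_b=\sum_{b'\in Wb}x^{b'}$. Then
\[
\det\big(\langle m_b\,\theta_c\,\Delta\rangle\big)_{b,c\in P_\ell}=\mathcal C\prod_{c\in P_\ell}\frac{|W|\ \mm(R_c)}{W_{R\cap c^\perp}(t)} .
\]
The $m_b$ may be replaced by the Macdonald polynomials.
\end{corollary}

For the untwisted affine Lie algebra of $R$, let $\delta$ be the null root and let $K_{\lambda\lambda'}(t)$ be Lusztig's $t$-analog of the weight multiplicity (see [V1]). Put $\hat c=\ell\Lambda_0+c$.

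\begin{corollary}\label{string}
Let $d_1(c),\dots,d_n(c)$ be the degrees of $W(R_c)$ in $V$, in the setting {\rm(u)}. Then
\[
\det\Big(\sum_{j\ge0}K_{\hat c,\,\hat b-j\delta}(t)\,q^j\Big)_{b,c\in P_\ell}=\ \prod_{c\in P_\ell}\ \prod_{i=1}^n\frac1{(qt^{d_i(c)};q)_\infty}.
\]
\end{corollary}

The factorization \eqref{maineq} takes place already in the matrix.

\begin{theorem}\label{smith}
For $0<|q|<1$, the matrix $M^{-1}$ extends to an entire function of $t_{\rm sh},t_{\rm lg}$. In the setting {\rm(u)}, let $D=\diag(\mm(R_c))_{c\in P_\ell}$.

{\rm(i)} For $t=q^k$, the matrices $M$ and $D$ have the same Smith normal form over $\Q[q]$.

{\rm(ii)} Let $t_{\rm sh}=t_{\rm lg}=t$, and let $q$ be transcendental, $|q|<1$. Near every $t_0\in\C$ one has $M=UDU'$ with $U,U'$ holomorphic and invertible. Hence the corank of $M^{-1}$ at $t_0$ is the number of $c\in P_\ell$ such that $\mm(R_c)$ has a pole at $t_0$.
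\end{theorem}

Finally, let $x^b(q^\xi)=q^{(b,\xi)}$ for $\xi\in\C^n$. The \emph{Jackson integrals} of level $\ell$ are
\begin{equation}\label{jack}
H_b(q^\xi)=\sum_{w\in W}\ \sum_{\eta\in w\xi+L}q^{\ell((\eta,\eta)-(\xi,\xi))/2}\,\big(x^{-b}\mu^{-1}\big)(q^\eta),\qquad b\in P_\ell .
\end{equation}
Up to normalization they are the affine Hall functions of [V1, CM]. The weight $\mu^{-1}$ is $\mu^\circ$ from [C] with $t$ inverted.

\begin{theorem}\label{jackson}
For $0<|q|<1$ and all $t$, one has $H_b=\sum_{c\in P_\ell}H_{bc}\theta_c$, where the $H_{bc}$ are entire in $t$, and
\[
\det(H_{bc})=\mathcal C^{-1}\prod_{c\in P_\ell}\frac{W_{R_c}(t)}{\mm(R_c)} .
\]
The functions $H_b/W_{R_b}(t)$ are entire in $t$. In the setting {\rm(u)} with one parameter $t$, they fail to be a basis of the theta functions of level $\ell$ exactly when $t\notin q^{\Z}$ and $t^dq^j=1$ for a degree $d$ of $W$ and an integer $j\ge1$.
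\end{theorem}

\section{Affine Weyl groups and coinvariants}

The group $\hW=W\ltimes L$ acts in $V$, with $\beta\in L$ acting by $b\mapsto b+\ell\beta$. We treat the affine roots $a=[\al,j]$, $j\in\nu_\al\Z$, as the functions $a(b)=(\al,b)+\ell j$, and put $X^a=q^jx^\al$, $t_a=t_\al$. The simple affine roots are $a_0=[-\vartheta,1]$ and $a_i=[\al_i,0]$, with the reflections $s_i$. We abbreviate $X_i=X^{a_i}$, $t_i=t_{a_i}$. The \emph{alcove} $\{a_i\ge0,\ 0\le i\le n\}$ is a fundamental domain, and $P_\ell$ is its intersection with $P$. The stabilizer of $c\in P_\ell$ is generated by the $s_i$ with $a_i(c)=0$ and is isomorphic to $W(R_c)$. In these terms,
\[
\mu=\prod_{a>0}\frac{1-X^a}{1-t_aX^a}.
\]

The group $\hW$ acts by automorphisms on the functions of $x$, with $\beta(x^b)=q^{-(b,\beta)}x^b$ and $w(X^a)=X^{wa}$. We also need the linear action
\begin{equation}
w*x^b=q^{((b,b)-(wb,wb))/2\ell}\,x^{wb},\qquad w\in\hW .
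\end{equation}
One checks on the generators that
\begin{equation}
w*(fg)=w(f)\,(w*g),\qquad s_i*x^b=X_i^{-n_i(b)}x^b ,
\end{equation}
where $n_0(b)=\ell-(b,\vartheta)$ and $n_i(b)=(b,\al_i^\vee)$ for $i>0$. The functionals $g\mapsto\langle g\theta_c\rangle$ are $*$-invariant. Put $\varphi_c(f)=\langle f\theta_c\mu\rangle$.

We have $(s_0b,s_0b)-(b,b)=2\ell n_0(b)$. So the exponents of $q$ in $\theta_c$ are non-negative integers, and they vanish only for $b\in Wc$.

For $t=q^k$ the measure is a Laurent polynomial:
\begin{equation}\label{muk}
\mu=\prod_{\al\in R_+}\ \prod_{j=0}^{k_\al-1}(1-q_\al^jx^\al)(1-q_\al^{j+1}x^{-\al}).
\end{equation}
We then write $M_k$ for $M$; its entries lie in $\Z[q]$. \emph{It suffices to check an identity in $\Z[[q,t]]$ for $t=q^k$.} Indeed, the lexicographically least monomial of a non-zero series survives this substitution when $k_{\rm lg}\gg k_{\rm sh}\gg0$.

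The next lemma says that the $x^b$, $b\in P_\ell$, span the coinvariants considered in [CM]. The point is that no denominators occur.

\begin{lemma}\label{straight}
For each $b\in P$ there are $A_{bb'}\in\Z[q,t]$ such that
$\varphi_c(x^b)=\sum_{b'\in P_\ell}A_{bb'}M_{b'c}$ for all $c\in P_\ell$.
\end{lemma}

\begin{proof}
If $b\notin P_\ell$, choose $i$ with $n_i(b)=-m<0$. Let $t=q^k$. The Laurent polynomial $\mu_i=\mu\,(1-t_iX_i)/(1-X_i)$ is $s_i$-invariant, because $s_i$ permutes the positive affine roots other than $a_i$. Hence $g=(1-X_i)(1+X_i^{m-1})\,x^b\mu_i$ satisfies $s_i*g=-g$. Therefore $\langle g\theta_c\rangle=0$, that is,
\[
\varphi_c\big((1-t_iX_i)(1+X_i^{m-1})\,x^b\big)=0 .
\]
This holds for all $k$, and so for independent $t$. After dividing by $2$ if $m=1$, it expresses $\varphi_c(x^b)$ through $\varphi_c(X_i^jx^b)$, $1\le j\le m$, with coefficients in $\Z[t]$. The exponents of these monomials lie on the half-open segment $(b,s_ib]$. They are strictly closer than $b$ to a fixed interior point of the alcove. Induction on this distance completes the proof.
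\end{proof}

\begin{lemma}\label{zeros}
The polynomial $\det M_k$ equals $1$ at $q=0$, and all its zeros are roots of unity.
\end{lemma}

\begin{proof}
At $q=0$ we have $\theta_c=m_c(x^{-1})$ and $\mu=\prod_{\al>0}(1-x^\al)$. So $M_k$ is unitriangular for the dominance order.

Let $q\ne0$ be a complex number which is not a root of unity, and suppose that $\det M_k=0$. By Lemma \ref{straight}, a non-trivial linear combination $\phi$ of the functionals $g\mapsto\langle g\theta_c\rangle$ vanishes on $\mu\,\C[P]$. Since $\phi$ is $*$-invariant, it vanishes on $\beta(\mu)\,\C[P]$ for all $\beta\in L$.

Fix a point $x$ of the torus. A factor $1-q^{-(\al,\beta)}X^a$ of $\beta(\mu)$ vanishes at $x$ for at most one value of $(\al,\beta)$. Finitely many affine hyperplanes cannot cover $L$, so the $\beta(\mu)$ have no common zero. They generate the unit ideal, and $\phi=0$. This is impossible, because $\langle x^b\theta_c\rangle=\delta_{bc}$ for $b,c\in P_\ell$.
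\end{proof}

\section{Roots of unity}

Let $\OO=\C[[h]]$ and $\mathcal A=\C[[z,h]]$, where $z$ is the coordinate in $V$. For $s>0$, the formal Gaussian integral of variance $sh$ is
\[
E_s:\mathcal A\to\OO,\qquad E_s(f)=\big(e^{sh\nabla^2/2}f\big)\big|_{z=0},
\]
where $\nabla^2$ is the Laplacian. It is $\OO$-linear and continuous, and $E_s(e^{(b,z)})=e^{sh(b,b)/2}$. For a non-zero real homogeneous polynomial $\Pi(z,h)$, define its \emph{Gaussian order} $o(\Pi)$ by
\[
E_s(\Pi\mathcal A)=h^{o(\Pi)}\OO .
\]
It is finite, since $E_s(\Pi^2)\neq0$.

\begin{lemma}\label{gauss}
{\rm(i)} The order $o(\Pi)$ does not depend on $s$. It is preserved by the orthogonal transformations of $z$, by positive rescalings of $z$ or $h$, and by the substitutions $z\mapsto z+hy$, $y\in V$.

{\rm(ii)} If $\Pi$ divides $\Pi'$, then $o(\Pi)\le o(\Pi')$. If $\Pi$ and $\Pi'$ depend on mutually orthogonal sets of $z$-variables, then $o(\Pi\Pi')=o(\Pi)+o(\Pi')$.
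\end{lemma}

\begin{proof}
For $r>0$, the automorphism $f\mapsto f(rz,rh)$ preserves $\Pi\mathcal A$, and $E_s(f(rz,rh))=(E_{rs}f)(rh)$. This gives the independence of $s$. Rescaling $z$ or $h$ only changes $s$, and $\nabla^2$ is orthogonally invariant. For the shift use
\[
E_s(f(z+hy))=e^{-h(y,y)/2s}E_s(e^{(y,z)/s}f),
\]
which is immediate for exponentials. The first claim in (ii) is clear. For the second, it is enough to multiply $\Pi\Pi'$ by monomials, and then $E_s$ factors.
\end{proof}

Let $\Phi$ be a root system in $V$, not necessarily spanning it, and let $\kappa=(\kappa_\al)$ be a positive $W(\Phi)$-invariant function on $\Phi$. We call $y\in V$ \emph{regular} if $(\al,y)\pm\kappa_\al\notin\Z$ for all $\al\in\Phi$. Put
\begin{equation}
\Pi_{y,\kappa}=\prod_{\al\in\Phi_+}\ \prod_{\substack{i\in\Z\\ |i-(\al,y)|<\kappa_\al}}\big((\al,z)+ih\big),\qquad
g_\Phi(\kappa)=\min_{y\ \rm regular}o(\Pi_{y,\kappa}).
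\end{equation}
Up to sign, $\Pi_{y,\kappa}$ does not depend on $\Phi_+$. By Lemma \ref{gauss}, $o(\Pi_{y,\kappa})$ is $W(\Phi)$-invariant in $y$. Also $g_\Phi$ is additive over the irreducible components and does not depend on the scale of a component.

\begin{lemma}\label{lattice}
Let $N$ be a positive integer, and let $\nu_\al,k_\al$ be positive integral $W(\Phi)$-invariant functions on $\Phi$ with $\nu_\al\mid N$. Put $L_\Phi=\sum_{\al\in\Phi}\Z\nu_\al\al^\vee$ and assume that $(\al,L_\Phi)\subset\nu_\al\Z$. For $y\in V$ such that $(\al,y)\in\nu_\al\Z$ for all $\al\in\Phi$, set
\begin{equation}\label{local}
\Pi^y=\prod_{\al\in\Phi_+}\ \prod_{\substack{-k_\al\le j<k_\al\\ (\al,y)+\nu_\al j\in N\Z}}\big((\al,z)+\nu_\al jh\big).
\end{equation}
Then $\min_{\beta\in L_\Phi}o(\Pi^{y+\beta})=g_\Phi(\kappa)$, where $\kappa_\al=\nu_\al k_\al/N$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be a small vector with $(\al,\varepsilon)>0$ for $\al\in\Phi_+$. Write $\nu_\al j=Ni-(\al,y)$. The inequalities for $j$ become $|Ni-(\al,y-\varepsilon)|<\nu_\al k_\al$. Thus
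\[
\Pi^y(z,h)=\Pi_{(y-\varepsilon)/N,\,\kappa}(z-hy,Nh),
\]
and $o(\Pi^y)=o(\Pi_{(y-\varepsilon)/N,\kappa})$ by Lemma \ref{gauss}.

The polynomial $\Pi_{y'/N,\kappa}$ is constant when $y'$ moves in an open alcove of the arrangement $\{(\al,\cdot)\in\nu_\al\Z,\ \al\in\Phi\}$. It is locally constant on the regular set, so the minimum $g_\Phi(\kappa)$ is reached on some alcove. The group $W(\Phi)\ltimes L_\Phi$ is transitive on the alcoves. Hence every alcove is $W(\Phi)$-conjugate to one containing a point $y+\beta-\varepsilon$ with $\beta\in L_\Phi$.
\end{proof}

We now expand $M_k$ at a root of unity of order $N$, setting $q=e^{2\pi i/N+h}$. Every $N\ge1$ falls into one of the following cases.

\smallskip
\emph{Case I}: $\nu_\al\mid N$ for all $\al\in R$. This always holds in (u).

\emph{Case II}: the setting is (t) and $N$ is prime to $p$.
\smallskip

For Case II, let $P_\ell^\vee$ be a set of representatives of $P^\vee/(W\ltimes\ell Q^\vee)$, and put $R^c=\{\al\in R,\ (\al,c)\in\ell\Z\}$ for $c\in P_\ell^\vee$. The finite groups $P/\ell Q$ and $P^\vee/\ell Q^\vee$ are dual to each other. So they have equally many $W$-orbits, and $|P_\ell^\vee|=|P_\ell|$.

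\begin{keylemma}\label{key}
There are matrices $U_k,G$ invertible over $\OO$, with $G$ independent of $k$, such that $M_k=U_k\,\diag(h^{e_c})\,G$, where
\begin{align*}
e_c&=g_{R_c}(\nu k/N),\quad c\in P_\ell,&&\text{in Case I},\\
e_c&=g_{(R^c)^\vee}(k/N),\quad c\in P^\vee_\ell,&&\text{in Case II}.
\end{align*}
\end{keylemma}

\begin{proof}
\emph{Step 1: Fourier expansion.} Let $\mathcal U$ be the space of functions $\psi$ on $P$ such that $\psi(b)e^{-\pi i(b,b)/N\ell}$ is $\hW$-invariant. Its dimension is $|P_\ell|$. For $f\in\OO[P]$, let $(f\mu)[b]$ be the coefficient of $x^b$ in $f\mu$, and put
\[
\varphi^\psi(f)=\sum_{b\in P}\psi(b)\,e^{h(b,b)/2\ell}\,(f\mu)[b].
\]
If $\psi\ne0$ is supported on $\hW c$, then $\varphi^\psi$ is $\varphi_c$ times a unit of $\OO$. So the functionals attached to any basis of $\mathcal U$ differ from the $\varphi_c$ by an invertible matrix which does not depend on $k$.

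Each $\psi$ is periodic under $2N\ell L$. Hence it is a finite sum
$\psi(b)=\sum_y\hat\psi(y)e^{2\pi i(y,b)/N}$ over $y\in V/NQ^\vee$. Let $f\mapsto f_y\in\mathcal A$ be the substitution $x^b\mapsto e^{2\pi i(y,b)/N+(b,z)}$. Then
\begin{equation}\label{poisson}
\varphi^\psi(f)=\sum_{y\in V/NQ^\vee}\hat\psi(y)\,E_{1/\ell}(f_y\,\mu_y).
\end{equation}

\emph{Step 2: the supports.} The conditions defining $\mathcal U$ mean that $\hat\psi$ is $W$-invariant and
\begin{equation}\label{quasi}
\hat\psi(y+\beta)=e^{-\pi i\ell(2(y,\beta)+(\beta,\beta))/N}\,\hat\psi(y)\quad\text{for }\beta\in L .
\end{equation}
Suppose that $\hat\psi(y)\ne0$. In Case I take $\beta=N\al^\vee$, which belongs to $L\cap NQ^\vee$. Since $N(\al^\vee,\al^\vee)\in2\Z$, we get $\ell(y,\al^\vee)\in\Z$. Thus $\ell y\in P$; here $L+NQ^\vee=L$. In Case II take $\beta=N\al$. We get $\ell y\in P^\vee$; here $L+NQ^\vee=Q^\vee$.

So $\hat\psi$ is supported on the orbits $Y_c$ of the points $c/\ell$ under the group generated by $W$ and the translations by $L+NQ^\vee$. The index $c$ runs over $P_\ell$ in Case I and over $P^\vee_\ell$ in Case II. By \eqref{quasi}, the restriction of $\hat\psi$ to $Y_c$ is determined by one value, and it vanishes everywhere or nowhere. The number of orbits equals $\dim\mathcal U$. Therefore $\mathcal U$ has a basis $\{\psi_c\}$ such that the support of $\hat\psi_c$ is exactly $Y_c$.

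\emph{Step 3: the local orders.} By \eqref{muk}, $\mu_y$ is a unit of $\mathcal A$ times the product \eqref{local} taken over all $\al\in R_+$. We denote that product by $\Pi^y$ and claim that
\begin{equation}\label{minimum}
\min_{y\in Y_c}o(\Pi^y)=e_c .
\end{equation}

In Case I, only the roots from $\Phi=\{\al,\ (\al,y)\in\nu_\al\Z\}$ contribute to $\Pi^y$. For $y\in Y_c$ this system is $W$-conjugate to $R_c$, and it does not change along the set $y+L_\Phi\subset Y_c$. So \eqref{minimum} follows from Lemma \ref{lattice}.

In Case II, only the roots from $\Phi=\{\al,\ (\al,y)\in\Z\}$ contribute, and $\Phi$ is conjugate to $R^c$. Choose an integer $r$ divisible by $p$ with $r\equiv1\bmod N$. For $\al\in\Phi$ we have $(\al^\vee,ry)\in\Z$ and
\[
(\al,y)+\nu_\al j\equiv\nu_\al\big((\al^\vee,ry)+j\big)\bmod N,\qquad
(\al,z)+\nu_\al jh=\nu_\al\big((\al^\vee,z)+jh\big).
\]
As $\nu_\al$ is prime to $N$, the polynomial $\Pi^y$ is proportional to \eqref{local} for the system $\Phi^\vee$, the point $ry$, and all $\nu$ equal to $1$. The lattice of Lemma \ref{lattice} is now the root lattice of $\Phi$, which lies in $Q^\vee$. Adding its element $\beta$ to $y$ changes $(\al^\vee,ry)$ by $(\al^\vee,\beta)$ modulo $N$. So Lemma \ref{lattice} gives \eqref{minimum} again.

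\emph{Step 4: diagonalization.} By \eqref{poisson} and \eqref{minimum}, the functional $\bar\varphi_c=h^{-e_c}\varphi^{\psi_c}$ takes values in $\OO$. Distinct $y\in V/NQ^\vee$ give distinct points of the torus. Hence the series $f_y$, for finitely many $y$, can be prescribed independently modulo any power of the maximal ideal of $\mathcal A$.

Take $y\in Y_c$ realizing \eqref{minimum}. Choose $f$ such that $E_{1/\ell}(f_y\mu_y)$ has order $e_c$ and $f$ vanishes to a high order at all other points of the supports. Then $\bar\varphi_c(f)$ is a unit, and $\bar\varphi_{c'}(f)\in h\OO$ for $c'\neq c$. So the map $f\mapsto(\bar\varphi_c(f))_c$ is onto $\OO^{|P_\ell|}$. By Lemma \ref{straight}, its image is spanned by the images of the $x^b$, $b\in P_\ell$. Thus $U_k=(\bar\varphi_c(x^b))_{b,c}$ is invertible, and Step 1 provides $G$.
\end{proof}

\section{Mehta determinant}

For $\al=\sum n_i\beta_i\in\Phi_+$ put $\hgt_\kappa\al=\sum n_i\kappa_{\beta_i}$, and set
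\[
\Gamma_\Phi(\kappa)=\sum_{\al\in\Phi_+}\big(\lfloor\hgt_\kappa\al+\kappa_\al\rfloor-\lfloor\hgt_\kappa\al\rfloor\big).
\]
We write $\ord_N$ for the order of vanishing at $q=e^{2\pi i/N}$. Let $t=q^k$ and $\Phi\subset R$. Then
\[
\mm(\Phi)=\prod_{\al\in\Phi_+}\prod_{j=1}^{k_\al}\big(1-q^{\hgt_{\nu k}\al+\nu_\al j}\big).
\]
In (t) one has $\hgt_{\nu k}\al=\nu_\al\hgt_k\al^\vee$, with the height of $\al^\vee$ taken in $\Phi^\vee$. So $\nu_\al$ divides $\hgt_{\nu k}\al$ in both settings. Counting the exponents divisible by $N$, we obtain
\begin{equation}\label{ordm}
\ord_N\mm(\Phi)=\begin{cases}\Gamma_\Phi(\nu k/N)&\text{in Case I},\\ \Gamma_{\Phi^\vee}(k/N)&\text{in Case II}.\end{cases}
\end{equation}

\begin{proposition}\label{order}
For all $\Phi$ and $\kappa$, one has $g_\Phi(\kappa)=\Gamma_\Phi(\kappa)$.
\end{proposition}

\begin{proof}
We may assume that $\Phi$ is irreducible. First let $\kappa=k/N$ with integral $k$ and $N$ prime to $6$. Apply the Key Lemma in Case II to $R=\Phi^\vee$ and $\ell=1$. All $R^c$ coincide with $R$, so $M_k$ is $h^{g_\Phi(\kappa)}$ times an invertible matrix. The non-zero elements of $P_1$ are minuscule and do not belong to $Q$. So the column $c=0$ of $M_k$ has only one non-zero entry, which is $\mm(R)$ by \eqref{cher}. Hence $g_\Phi(\kappa)=\ord_N\mm(R)=\Gamma_\Phi(\kappa)$.

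Now let $\kappa$ be arbitrary, and let $\kappa'\ge\kappa$ be close to it. Take a point $y$ realizing $g_\Phi(\kappa)$. It remains regular for $\kappa'$, with the same polynomial, so $g_\Phi(\kappa')\le g_\Phi(\kappa)$. A point $y'$ realizing $g_\Phi(\kappa')$ can be chosen regular for $\kappa$ as well. Then $\Pi_{y',\kappa}$ divides $\Pi_{y',\kappa'}$, so $g_\Phi(\kappa)\le g_\Phi(\kappa')$. Thus $g_\Phi(\kappa')=g_\Phi(\kappa)$. Clearly $\Gamma_\Phi(\kappa')=\Gamma_\Phi(\kappa)$ too, and $\kappa'$ can be taken of the form already considered.
\end{proof}

It remains to compare Cases I and II when the setting is (t) and $p>1$. Regard $\sigma=k_{\rm sh}$ and $\lambda=k_{\rm lg}$ as indeterminates. In the free abelian group with a basis $[a]$ indexed by the non-zero linear forms $a\in\Z_{\ge0}\sigma+\Z_{\ge0}\lambda$, put
\[
e(\Phi)=\sum_{\al\in\Phi_+}\big([\hgt_k\al^\vee+k_\al]-[\hgt_k\al^\vee]\big),\qquad\delta_j(a)=[ja]-[a],
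\]
with $\delta_j(0)=0$. We have $u=q^{p\sigma}$ and $v=q^{p\lambda}$. So the factor from Theorem \ref{main} has the form $\mathcal C=\prod_a\omega(q^{pa})^{\epsilon_a}$, where $\epsilon_a\in\Z$ and $\sum_a\epsilon_a=0$.

\begin{lemma}\label{twist}
Let $\mathcal E=\sum_{c\in P_\ell^\vee}e(R^c)-\sum_{c\in P_\ell}e(R_c)$. Then $\mathcal E=\sum_a\epsilon_a\,\delta_p(a)$.
\end{lemma}

The lemma is proved in the next section.

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to take $t=q^k$. Both sides of \eqref{maineq} are then in $\Q(q)$, because
\[
\mathcal C=\prod_a\Big(\prod_{1\le j\le pa,\ p\nmid j}(1-q^j)\Big)^{\epsilon_a}.
\]
Both equal $1$ at $q=0$, and all their zeros and poles in $\C$ are roots of unity (Lemma \ref{zeros}). By Galois invariance we only have to compare $\ord_N$ for every $N$. The Key Lemma and Proposition \ref{order} give $\ord_N\det M_k$.

In Case I it equals $\sum_c\ord_N\mm(R_c)$ by \eqref{ordm}. Here $\ord_N\mathcal C=0$, since either $\mathcal C=1$, or $p>1$ and $p\mid N$. This settles all $N$ in (u) and for $p=1$.

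In Case II with $p>1$, apply the homomorphism $[a]\mapsto\lfloor a/N\rfloor$. It sends $e(\Phi)$ to $\Gamma_{\Phi^\vee}(k/N)$. So it sends $\mathcal E$ to
\[
\ord_N\det M_k-\sum_{c\in P_\ell}\ord_N\mm(R_c).
\]
It sends $\delta_p(a)$ to the number of $j\in[1,pa]$ divisible by $N$ and not by $p$. By Lemma \ref{twist}, the displayed difference is $\ord_N\mathcal C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sym}]
For dominant $b$, the Hall--Littlewood polynomial $\mathcal P_b$ is defined by
\[
\sum_{w\in W}w\Big(x^b\prod_{\al\in R_+}\frac{1-t_\al x^{-\al}}{1-x^{-\al}}\Big)=W_{R\cap b^\perp}(t)\,\mathcal P_b .
\]
It equals $m_b$ plus a combination of $m_{b'}$ with $b'<b$ [M3]. The product over $R_+$ is $\mu/\Delta$, and $\theta_c\Delta$ is $W$-invariant. Hence
\[
|W|\,M_{bc}=W_{R\cap b^\perp}(t)\,\langle\mathcal P_b\theta_c\Delta\rangle .
\]
Since $\vartheta$ is dominant, $P_\ell$ contains all dominant weights below any of its elements. So the passage from the $\mathcal P_b$ to the $m_b$, or to the Macdonald polynomials, is unitriangular on $P_\ell$.
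\end{proof}

\begin{proof}[Proof of Corollary \ref{string}]
Put $e^{-\al}=x^\al$, $e^{-\delta}=q$, and let $\chi_c=e^{-\ell\Lambda_0}\operatorname{ch}L(\hat c)$. By the Weyl--Kac formula, the $(b,c)$ entry of the matrix is
\[
(q;q)^n_\infty\,(qt;q)_\infty^{-n}\,\langle x^b\chi_c\,\mu\rangle ;
\]
see the proof of Theorem 1 in [V1]. The $\chi_c$ are linear combinations of the $\theta_{c'}$ with coefficients independent of $t$. So the determinant is $(qt;q)_\infty^{-n|P_\ell|}\det M$ up to a factor depending only on $q$. At $t=0$ the matrix is the identity and $\det M=1$, so this factor is $1$. Now use \eqref{degrees}.
\end{proof}

\section{The twisted factor}

Here we prove Lemma \ref{twist}. By \eqref{prod} for $\Phi^\vee$, the element $e(\Phi)$ lists the binomial factors of the two-parameter Poincar\'e polynomial of $W(\Phi)$. These binomials are multiplicatively independent. So $e(\Phi)$ depends only on the Coxeter graph with its labels $\sigma,\lambda$, and it is additive over the components. The known Poincar\'e polynomials [M1] give, for a short $A_{j-1}$,
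\begin{gather*}
e(A_{j-1})=\sum_{i=2}^j\delta_i(\sigma),\qquad
e(C_j)=e(A_{j-1})+\sum_{i=0}^{j-1}\delta_2(\lambda+i\sigma),\\
e(D_j)=e(A_{j-1})+\sum_{i=0}^{j-1}\delta_2(i\sigma).
\end{gather*}
Let the bar exchange $\sigma$ and $\lambda$. It gives the formulas for a long $A_{j-1}$ and for $B_j$, and it fixes $e(B_2)$, $e(G_2)$, $e(F_4)$. Passing from $R$ to $R^\vee$ exchanges the two sums in $\mathcal E$ and the two labels. Thus
\begin{equation}\label{dual}
\mathcal E(R^\vee)=-\overline{\mathcal E(R)},
\end{equation}
and the case of $B_n$ follows from that of $C_n$.

\smallskip
\emph{Type $C_n$.} In the standard coordinates, $P=Q^\vee=\Z^n$, the lattice $Q$ has index $2$ in $\Z^n$, and $P^\vee=\Z^n\cup(\Z+\frac12)^n$. The orbits of $W\ltimes\ell\Z^n$ are the multisets of $n$ coordinates from $[0,\ell/2]$. A coordinate of multiplicity $j$ contributes the following factor to the subsystem:
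\[
\begin{array}{c|ccc}
 &0&\text{interior}&\ell/2\\ \hline
R_c&C_j&A_{j-1}&D_j\\
R^c&C_j&A_{j-1}&C_j
\end{array}
\]
An orbit in $P$ remains a single orbit of $W\ltimes\ell Q$ if some coordinate is $\ell/2$. Otherwise it splits into two orbits with the same subsystem.

If $\ell$ is odd, each of the two sums in $\mathcal E$ is twice the sum over the multisets with one value of type $C$ and $(\ell-1)/2$ values of type $A$. So $\mathcal E=0$.

Let $\ell=2m$. Put $e_C=\sum_{j\ge1}e(C_j)\tau^j$, $e_D=\sum_{j\ge1}e(D_j)\tau^j$ and $e_A=\sum_{j\ge1}e(A_{j-1})\tau^j$. The sums over $P^\vee_\ell$ and over $P_\ell$ are the coefficients of $\tau^n$ in
\[
\frac{2e_C+(m-1)e_A}{(1-\tau)^m}+\frac{m\,e_A}{(1-\tau)^{m-1}}
\quad\text{and}\quad
\frac{e_C+e_D+(m-1)e_A}{(1-\tau)^m}+\frac{e_C+(m-1)e_A}{(1-\tau)^{m-1}}
\]
respectively. Their difference is
\[
\frac{e_C-e_D-(1-\tau)(e_C-e_A)}{(1-\tau)^m}
=\frac1{(1-\tau)^{m+1}}\sum_{i\ge1}\tau^{i+1}\big(\delta_2(\lambda+(i-1)\sigma)-\delta_2(i\sigma)\big).
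\]
The coefficient of $\tau^n$ is as claimed.

\smallskip
\emph{Types $G_2$ and $F_4$.} Here $\mathcal E=\overline S-S$ for $S=\sum_{c\in P_\ell}e(R_c)$. The affine diagram is a chain with the nodes $0,\dots,n$. Its marks $m_i$ are $1,2\,|\,3$ for $G_2$ and $1,2,3\,|\,4,2$ for $F_4$; the short roots are to the left of the vertical line. The weights $c\in P_\ell$ are the non-negative solutions of $\sum m_in_i=\ell$, and the diagram of $R_c$ consists of the nodes with $n_i=0$.

Let $J$ be a proper subinterval of the chain and $\partial J$ the set of its neighbors. The number of $c$ for which $J$ is a component of $R_c$ is the coefficient of $\tau^\ell$ in $N_J/\Omega$, where
\[
N_J=\prod_{i\in\partial J}\tau^{m_i}\prod_{i\in J}(1-\tau^{m_i}),\qquad\Omega=\prod_{i=0}^n(1-\tau^{m_i}).
\]

For $G_2$, the coefficient of $\delta_2(\sigma)-\delta_2(\lambda)$ in $S-\overline S$ is generated by $(N_0+N_1+N_{01}-N_2)/\Omega=0$. That of $\delta_3(\sigma)-\delta_3(\lambda)$ is generated by $N_{01}/\Omega=\tau^3/(1-\tau^3)$. This is the claim.

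For $F_4$, the intervals $123$, $0123$, $234$ have the types $C_3$, $C_4$, $B_3$, and $\delta_4(\sigma)=\delta_2(\sigma)+\delta_2(2\sigma)$. The coefficients of the differences $\delta-\bar\delta$ in $S-\overline S$ have the following generating functions:
\begin{align*}
\delta_3(\sigma):&\quad(N_{01}+N_{12}+N_{012}+N_{123}+N_{0123}-N_{34}-N_{234})/\Omega=0,\\
\delta_2(\lambda+2\sigma):&\quad(N_{123}+N_{0123}-N_{234})/\Omega=0,\\
\delta_2(\lambda+3\sigma):&\quad N_{0123}/\Omega=\frac{\tau^2}{1-\tau^2},\\
\delta_2(2\sigma):&\quad F'=(N_{012}+N_{0123})/\Omega=\frac{\tau^2}{1-\tau^2}+\frac{\tau^4}{(1-\tau^2)(1-\tau^4)},\\
\delta_2(\sigma):&\quad F'+F'',
\end{align*}
where
\[
F''=\frac{N_0+N_1+N_2+N_{01}+N_{12}+N_{012}-N_3-N_4-N_{34}}{\Omega}=\frac{\tau^2}{(1-\tau^2)^2(1-\tau^4)} .
\]
All these series are even. The coefficients of $\tau^{2m}$ in $F'$ and $F''$ are $m'$ and $m''$. Lemma \ref{twist} is proved. \qed

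\section{Elementary divisors}

We prove Theorem \ref{smith}. For an integer $r\ge1$, the substitution $t_\al\mapsto q_\al^rt_\al$ multiplies $\mu$ by an element of $\Z[q,t][P]$. By Lemma \ref{straight},
\begin{equation}\label{shift}
M(q^rt)=A(q,t)\,M(t)
\end{equation}
for a matrix $A$ over $\Z[q,t]$, which depends on $r$. By Theorem \ref{main}, $M$ is holomorphic and invertible when all $|t_\al|<1$. Since $r$ is arbitrary, $M(t)^{-1}=M(q^rt)^{-1}A$ is entire.

Let the setting be (u). By the Key Lemma, Proposition \ref{order} and \eqref{ordm},
\begin{equation}\label{equiv}
M_k=U'_k\,D_k\,G\quad\text{at }q=e^{2\pi i/N+h},
\end{equation}
where $D_k$ is $D$ for $t=q^k$, the matrices $U'_k,G$ are invertible over $\OO$, and $G$ does not depend on $k$. So the ideals generated by the $j\times j$ minors of $M_k$ and of $D_k$ agree at $e^{2\pi i/N}$. By Galois invariance they agree at all roots of unity. Both matrices are invertible at all other points. This proves (i).

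For (ii), denote the given value of $q$ by $q_0$, and put $B=D(q^rt)D(t)^{-1}$. Choose $r$ so that $|q_0^rt_0|<1$. By \eqref{shift}, it suffices to show that $A(q_0,t)$ and $B(q_0,t)$ have the same elementary divisors at $t_0$.

By \eqref{degrees}, the entries of $B$ are polynomials. Their product $\det B=\det A$ vanishes on finitely many irreducible curves $Z=\{t^aq^b=\zeta\}$, where $a,b\ge1$ are coprime and $\zeta$ is a root of unity. We may assume that $(q_0,t_0)$ lies on such a curve $Z$.

The ideal of the $j\times j$ minors of $A$ in $\Q[q,t]$ is the product of a principal ideal, generated by a divisor of $\det A$, and an ideal with finitely many zeros. The same holds for $B$. Remove from $Z$ these zeros, for all $j$, and the intersections with the other curves. Only finitely many points are removed. All of them are algebraic, so $(q_0,t_0)$ remains.

At each remaining point the two ideals are generated by powers of the equation of $Z$. The exponents $f_j(A)$ and $f_j(B)$ do not depend on the point, and they can be calculated along any smooth curve transversal to $Z$ there. The line $q=q_0$ is such a curve. Thus we need only prove that $f_j(A)=f_j(B)$.

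The curve $t=q^k$ meets $Z$ transversally at the $ak+b$ solutions of $q^{ak+b}=\zeta$. These are roots of unity, and for large $k$ one of them is a remaining point. Let $N$ be its order. By \eqref{shift} and \eqref{equiv},
\[
A(q,q^k)=M_{k+r}M_k^{-1}=U'_{k+r}\,B(q,q^k)\,(U'_k)^{-1}\quad\text{at }q=e^{2\pi i/N+h}.
\]
By Galois invariance, the ideals of minors of $A(q,q^k)$ and $B(q,q^k)$ agree at every primitive $N$-th root of unity. Hence $f_j(A)=f_j(B)$. \qed

\section{Jackson pairing}

We prove Theorem \ref{jackson}. The series $\theta_c$ are invariant under the action
\[
w\circ x^{-b}=q^{((wb,wb)-(b,b))/2\ell}x^{-wb}.
\]
It satisfies $w\circ(fg)=w(f)\,(w\circ g)$ and thereby extends to meromorphic functions on the torus. Formula \eqref{jack} reads $H_b=\sum_{w\in\hW}w\circ(x^{-b}\mu^{-1})$. Let $I(w)$ be the set of affine roots $a>0$ with $w^{-1}a<0$. Then
\begin{equation}\label{inv}
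w(\mu^{-1})=\mu^{-1}\prod_{a\in I(w)}\frac{t_a-X^a}{1-t_aX^a}.
\end{equation}

Multiply $H_b$ by $\prod_{a>0}(1-X^a)$. Each term becomes holomorphic in $(x,t)$. On a compact set it is bounded by $C^{1+|wb|}\,|q|^{(wb,wb)/2\ell}$ for a constant $C$, since $|I(w)|$ grows at most linearly in $|wb|$. So the series converges, and $H_b$ has at most simple poles along the divisors $X^a=1$.

These poles are absent. Indeed, $H_b$ is $\circ$-invariant, so $g=(1-X^a)H_b$ satisfies $s_a\circ g=-X^{-a}g$. The reflection $s_a$ fixes the divisor pointwise, and $s_a\circ1$ is a power of $X^a$. Hence $g=-g$ on the divisor. Thus $H_b$ is holomorphic and $\circ$-invariant. Comparing Laurent coefficients gives $H_b=\sum_cH_{bc}\theta_c$ with $H_{bc}$ entire in $t$.

We claim that for $|t_\al|<1$ and $b,b'\in P_\ell$,
\begin{equation}\label{orth}
\langle x^{b'}H_b\,\mu\rangle=\delta_{bb'}\,W_{R_b}(t).
\end{equation}
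This relation is due to Viswanath [V1, Proposition 2], who follows Macdonald [M4]; we give the proof in our normalization.

Integrate termwise over the compact torus, using \eqref{inv}. The term of $w$ can contribute only if $wb-b'=\sum_{a\in I(w)}n_a\bar a$ with $n_a\ge0$, where $\bar a\in R$ is the gradient of $a$. For $a\in I(w)$ we have $(\bar a,wb-b')=a(wb)-a(b')\le0$. Hence $(wb-b',wb-b')\le0$. So $wb=b'$, which means that $b=b'$ and $w$ fixes $b$.

Now $\sum n_a\bar a=0$. For $y$ in the interior of the alcove, $(\bar a,wy-y)<0$ for all $a\in I(w)$, so all $n_a$ vanish. The contribution of $w$ is therefore $\prod_{a\in I(w)}t_a$. Summing over the stabilizer of $b$ gives \eqref{orth}.

By \eqref{orth}, the matrix $(H_{bc}/W_{R_b}(t))$ is the transpose of $M^{-1}$. Theorems \ref{main} and \ref{smith} now give its determinant and show that it is entire in $t$.

Finally, let the setting be (u) with one parameter. By \eqref{degrees}, $1/\mm(R_c)$ is entire. It vanishes exactly when $t\notin q^\Z$ and $t^dq^j=1$ for a degree $d$ of $W(R_c)$ and some $j\ge1$. An integer $d$ divides a degree of a finite reflection group if and only if some element of the group has a primitive $d$-th root of unity as an eigenvalue [Sp]. So every degree of $W(R_c)$ divides a degree of $W$. Since $R_0=R$, the zeros of $1/\det M$ are those of $1/\mm(R)$, at every level. \qed

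\begin{thebibliography}{SV2}

\bibitem[AI]{AI} K. Aomoto and M. Ito, A determinant formula for a holonomic $q$-difference system associated with Jackson integrals of type $BC_n$, Adv. Math. 221 (2009), 1069--1114.

\bibitem[CE]{CE} O. Chalykh and P. Etingof, Orthogonality relations and Cherednik identities for multivariable Baker--Akhiezer functions, Adv. Math. 238 (2013), 246--289.

\bibitem[C]{C} I. Cherednik, Difference Macdonald--Mehta conjecture, IMRN 10 (1997), 449--467; q-alg/9702022.

\bibitem[CM]{CM} I. Cherednik and X. Ma, Spherical and Whittaker functions via DAHA I, II, Selecta Math. 19 (2013); arXiv:0904.4324.

\bibitem[EK]{EK} P. Etingof and A. Kirillov, Jr., On Cherednik--Macdonald--Mehta identities, q-alg/9712051.

\bibitem[IN]{IN} M. Ito and M. Noumi, A determinant formula associated with the elliptic hypergeometric integrals of type $BC_n$, J. Math. Phys. 60 (2019), 071705.

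\bibitem[KP]{KP} V. Kac and D. Peterson, Infinite-dimensional Lie algebras, theta functions and modular forms, Adv. Math. 53 (1984), 125--264.

\bibitem[M1]{M1} I.G. Macdonald, The Poincar\'e series of a Coxeter group, Math. Ann. 199 (1972), 161--174.

\bibitem[M2]{M2} \bysame, Some conjectures for root systems, SIAM J. Math. Anal. 13 (1982), 988--1007.

\bibitem[M3]{M3} \bysame, Orthogonal polynomials associated with root systems, S\'em. Lothar. Combin. 45 (2000), B45a.

\bibitem[M4]{M4} \bysame, A formal identity for affine root systems, in: Lie groups and symmetric spaces, AMS Transl. Ser. 2, 210 (2003), 195--211.

\bibitem[O]{O} E.M. Opdam, Some applications of hypergeometric shift operators, Invent. Math. 98 (1989), 1--18.

\bibitem[Sh]{Sh} S. Shakirov, Elliptic generalization of Cherednik--Macdonald--Mehta identities, arXiv:2605.25908.

\bibitem[SV1]{SV1} S. Sharma and S. Viswanath, The $t$-analog of the basic string function for twisted affine Kac--Moody algebras, arXiv:1202.0118.

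\bibitem[SV2]{SV2} \bysame, The $t$-analogs of string functions for $A_1^{(1)}$ and Hecke indefinite modular forms, arXiv:1302.6200.

\bibitem[Sp]{Sp} T.A. Springer, Regular elements of finite reflection groups, Invent. Math. 25 (1974), 159--198.

\bibitem[St]{St} J.V. Stokman, Difference Fourier transforms for nonreduced root systems, Selecta Math. 9 (2003), 409--494.

\bibitem[TV]{TV} V. Tarasov and A. Varchenko, Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups, Ast\'erisque 246 (1997).

\bibitem[V1]{V1} S. Viswanath, Kostka--Foulkes polynomials for symmetrizable Kac--Moody algebras, math/0610246.

\bibitem[V2]{V2} \bysame, Affine Hall--Littlewood functions for $A_1^{(1)}$ and some constant term identities of Cherednik--Macdonald--Mehta type, arXiv:0905.4533.

\end{thebibliography}

\end{document}
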